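\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\elead}{\mathsf{ELead}}
\newcommand{\lead}{\mathsf{Lead}}

\begin{document}

\title{Balls-in-bins with feedback, without Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two bins compete for a stream of balls, and a bin holding $n$ balls attracts the next one with weight $f(n)$. Oliveira found two limit laws for this process when the initial number of balls is large. One gives the probability that a bin leads eventually, or at all times; the other describes the time that the trailing bin needs to overtake. His proofs rest on Donsker's Invariance Principle.

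We give a short proof of both laws for all the feedback functions he considers, correcting their constants along the way. Symmetry reduces each question to the outcome of a single race between the bins. In Rubin's embedding, the margin of that race is \emph{exactly} a Gaussian with random mean and variance, and Chebyshev's Inequality controls both. Neither an invariance principle nor a central limit theorem is needed.
\end{abstract}

\section{Introduction}

\subsection{The process}

Fix $f:\N\to(0,\infty)$. The two-bin \emph{balls-in-bins process with feedback function $f$} is the Markov chain $(I_1(n),I_2(n))_{n\ge0}$ on $\N^2$ that moves from $(a,b)$ to $(a+1,b)$ or to $(a,b+1)$, with respective probabilities
\begin{equation}\label{eq:rule}
\frac{f(a)}{f(a)+f(b)}\qquad\text{and}\qquad\frac{f(b)}{f(a)+f(b)}.
\end{equation}
Drinea, Frieze and Mitzenmacher \cite{DFM} studied it as a model of competition for customers, and Khanin and Khanin \cite{KK} as a model of neuron growth.

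\subsection{The three regimes}

Write $\elead_i$ for the event that bin $i$ has strictly more balls than its rival at all large times, and $\lead_i$ for the event that this is so at every time $n\ge0$. For $f(u)=u^p$, the long-run behavior was classified in \cite{KK}. When $p>1$, one bin almost surely takes all but finitely many balls (\emph{monopoly}). When $1/2<p\le1$, both bins keep growing, but one of them eventually leads. When $0<p\le1/2$, the lead changes hands forever (the \emph{almost balanced} regime). We mention this as background only; our proofs do not use it.

\subsection{The present work}

Our subject is the pair of main theorems of Oliveira \cite{Oli}, which quantify this picture when the process starts with $t\gg1$ balls. We state them here for power functions. The general versions are Theorems \ref{thm:scaling} and \ref{thm:almost}. Throughout, $N$ is a standard Gaussian, and $\Phi$ and $\Gamma$ are the distribution functions of $N$ and $|N|$.

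The first result measures the value of a head start of order $\sqrt t$.

\begin{theorem}\label{thm:scalingp}
Let $f(u)=u^p$ with $p>1/2$, and let $\lambda_t\to\lambda\in\R$. Start the process from
\[
\left(\frac t2+\lambda_t\sqrt{\frac{t}{4p-2}},\ \frac t2-\lambda_t\sqrt{\frac{t}{4p-2}}\right)\in\N^2 .
\]
Then $\Prob(\elead_1)\to\Phi(\sqrt2\,\lambda)$ and $\Prob(\lead_1)\to\Gamma(\sqrt2\,\lambda)$ as $t\to\infty$.
\end{theorem}

The second says how long a head start of order $t$ survives weak feedback. For fixed $\alpha\in(0,1/2)$, let the bins start with $\lceil\alpha t\rceil$ and $t-\lceil\alpha t\rceil$ balls. The \emph{overtaking time} $V_t$ is the first time at which the initially smaller bin is strictly ahead.

\begin{theorem}\label{thm:almostp}
Let $f(u)=u^p$ with $0<p\le1/2$, and put $c=((1-\alpha)^{1-p}-\alpha^{1-p})/(1-p)$. There are random variables $U_t$, converging in distribution to $|N|$, such that for large $t$, almost surely,
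\[
V_t+t+1=
\begin{cases}
2\left[((1-\alpha)t)^{1-2p}+\dfrac{(1-2p)\,c^2\,t^{2-2p}}{2U_t^2}\right]^{\frac1{1-2p}} & \text{if }p<1/2,\\[3ex]
2(1-\alpha)\,t\,\exp\left(\dfrac{c^2t}{2U_t^2}\right) & \text{if }p=1/2.
\end{cases}
\]
\end{theorem}

\begin{remark}[On the constants]
Our statements correct three slips in the arXiv text of \cite{Oli}.
\begin{enumerate}
\item The limits in Theorems \ref{thm:scalingp} and \ref{thm:scaling} appear there as $\Phi(\lambda)$ and $\Gamma(\lambda)$. Those are the right values if the scale is evaluated at $t/2$, as in \cite{MOS}, rather than at $t$. The P\'olya urn ($p=1$) gives an independent check. The limiting share of bin 1 is then a Beta variable, asymptotically Gaussian, with mean $1/2+\lambda_t/\sqrt{2t}$ and standard deviation $\sim1/(2\sqrt t)$. So it exceeds $1/2$ with probability tending to $\Phi(\sqrt2\,\lambda)$.
\item The factor $2$ in \eqref{eq:F} below is used in the proof in \cite{Oli}, but is missing from the statements.
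\item For $p<1/2$, the leading term of $V_t$ is proportional to $U_t^{-2/(1-2p)}$, rather than to $U_t^{-1/(1-2p)}$.
\end{enumerate}
\end{remark}

\subsection{Techniques and outline}

Mitzenmacher, Oliveira and Spencer \cite{MOS} obtained the scaling law for monopoly from Rubin's exponential embedding \cite{Davis} and Esseen's inequality. The event $\lead_1$ and the time $V_t$ depend on the whole trajectory. To handle them, \cite{Oli} interpolates the embedded process to a random continuous function, applies Donsker's theorem for triangular arrays, and uses the law of the Brownian maximum. Later work on ties \cite{JFRT} also goes through an invariance principle. We know of no other proof of the two theorems, apart from the case $p=1$, where Wallstrom \cite{Wall} computed the probability of a tie from the Beta limit.

We keep the embedding, and replace the approximation of paths by two observations.

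The first is that one can \emph{reflect before taking any limit}. For $\lead_1$ this is Wallstrom's argument: after a tie, the bins are equally likely to win. Overtaking does not leave the bins in a symmetric position, but we show that one ball makes up for the asymmetry (Lemma \ref{lem:reflect}, half of which is L\'evy's maximal inequality). In both problems, it then remains only to find the probability that bin 1 wins a race to one prescribed level, finite or infinite.

The second is that this probability is \emph{already an average of values of $\Phi$}. The reason is the classical fact that the difference of two i.i.d.\ exponentials is a Gaussian with random variance; see \cite{DB}, and \cite{LT} for its use on weighted sums. Chebyshev's Inequality, which \cite{Oli} applies to the head start, applies just as well to this variance.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:embed} treats the race. Section \ref{sec:valid} recalls the class of feedback functions and proves the one estimate we need about it. The two theorems are proved in Sections \ref{sec:scaling} and \ref{sec:almost}, and Section \ref{sec:last} has closing remarks. No result of \cite{Oli} is assumed.

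\section{Preliminaries}\label{sec:prelim}

\emph{Notation.} We write $\N=\{1,2,\dots\}$, and $a\sim b$ means $a/b\to1$. For $n\le m\le\infty$, set
\[
S_r(n,m)=\sum_{n\le j<m}f(j)^{-r}.
\]
Note that $\Gamma(\lambda)=2\Phi(\lambda)-1$ for $\lambda\ge0$, and $\Gamma(\lambda)=0$ for $\lambda\le0$.

\medskip\noindent
\emph{Exponential random variables.} An exponential $X$ of rate $\rho$ has mean $1/\rho$ and variance $1/\rho^2$, and $\E e^{zX}=(1-z/\rho)^{-1}$ for $\operatorname{Re}z<\rho$. It has no memory: if $Y\ge0$ is independent of $X$, then given $X>Y$, the excess $X-Y$ is again exponential of rate $\rho$.

\section{The exponential embedding}\label{sec:embed}

\subsection{Rubin's construction}

Let $(x,y)$ be the initial state. Take independent exponentials $X(i,j)$ of rate $f(j)$, for $i\in\{1,2\}$ and $j\in\N$. Let bins 1 and 2 reach \emph{level} $m$ (that is, come to hold $m$ balls) at the times
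\[
\tau_1(m)=\sum_{x\le j<m}X(1,j),\qquad \tau_2(m)=\sum_{y\le j<m}X(2,j).
\]
Almost surely no two arrivals coincide. Whenever a state $(a,b)$ is entered, lack of memory makes the two remaining waiting times independent exponentials of rates $f(a)$ and $f(b)$, whatever the past. The next ball is therefore placed according to \eqref{eq:rule}. So the successive states, up to the first accumulation point of arrivals if there is one, form the balls-in-bins process.

\subsection{The race to a given level}

Suppose $x\ge y$. Bin 1 reaches a level $m\ge x$ ahead of bin 2 by the margin
\[
D_m=\tau_2(m)-\tau_1(m)=A+\sum_{x\le j<m}\bigl(X(2,j)-X(1,j)\bigr),
\qquad\text{where } A=\sum_{y\le j<x}X(2,j).
\]
The increments of $D_m$ are independent and symmetric. If $S_2(x,\infty)<\infty$, their variances are summable, so $D_m$ converges almost surely to a limit $D_\infty$.

\begin{lemma}\label{lem:race}
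Let $y\le x<M\le\infty$, and suppose $\sigma^2=2S_2(x,M)$ is finite. Put
\[
W=\sum_{x\le j<M}\frac{2E_j}{f(j)^2},
\]
where the $E_j$ are exponentials of rate $1$, and $A$, $N$ and the $E_j$ are independent. Then $D_M$ has the law of $A+\sqrt W\,N$. In particular $\Prob(D_M=0)=0$ and
\begin{equation}\label{eq:exact}
\Prob(D_M>0)=\E\,\Phi\bigl(A/\sqrt W\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The variable $D_M-A$ is independent of $A$, and for real $\theta$,
\[
\E e^{i\theta(D_M-A)}=\prod_{x\le j<M}\frac1{1+\theta^2/f(j)^2}=\E e^{-\theta^2W/2}=\E e^{i\theta\sqrt WN}.
\]
For $M=\infty$ the first two equalities follow from the finite case by bounded convergence. Since $0<W<\infty$ almost surely, conditioning on $A$ and $W$ gives the last assertions.
\end{proof}

\begin{corollary}\label{cor:race}
Consider a sequence of triples $(x,y,M)$ as in Lemma \ref{lem:race}, each with $f(j)\ge f(y)$ for all $j\ge y$. If
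\[
\sigma f(y)\to\infty\qquad\text{and}\qquad S_1(y,x)/\sigma\to\mu\in[0,\infty),
\]
then $\Prob(D_M>0)\to\Phi(\mu)$.
\end{corollary}

\begin{proof}
We have $\E(A/\sigma)\to\mu$ and $\E(W/\sigma^2)=1$, while
\[
\Var\frac A\sigma=\frac{S_2(y,x)}{\sigma^2}\le\frac{S_1(y,x)}{\sigma}\cdot\frac1{\sigma f(y)}\to0,
\qquad
\Var\frac W{\sigma^2}=\frac{4S_4(x,M)}{\sigma^4}\le\frac2{(\sigma f(y))^2}\to0.
\]
By Chebyshev's Inequality, $A/\sqrt W\to\mu$ in probability. Now use \eqref{eq:exact}.
\end{proof}

\section{Assumptions on feedback functions}\label{sec:valid}

\subsection{The class of functions}

The following hypotheses are those of \cite{Oli}, without the immaterial normalization $f(1)=1$.

\begin{definition}
Let $f:[0,\infty)\to(0,\infty)$ be continuous and piecewise $C^1$, and put $h(u)=u(\ln f)'(u)$, using right derivatives. Call $f$ \emph{valid} if
\begin{enumerate}
\item[(i)] $\liminf_{u\to\infty}h(u)>0$;
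\item[(ii)] $h(u)=o(u^{1/4})$;
\item[(iii)] there are $C,u_0$ such that $|h(v)/h(u)-1|\le C\varepsilon$ whenever $0<\varepsilon<1$ and $u_0\le u\le v\le u^{1+\varepsilon}$.
\end{enumerate}
A valid $f$ is \emph{ELM} (eventual leadership or monopoly) if $\liminf_{u\to\infty}h(u)>1/2$. It is \emph{AB} (almost balanced) if $h(u)\le1/2$ for all large $u$.
\end{definition}

If $f(u)=u^p$ for $u\ge1$, then $h=p$ there, so $f$ is ELM for $p>1/2$ and AB for $0<p\le1/2$.

\subsection{A tail estimate}

By (i), a valid $f$ is eventually increasing. Suppose $f$ is ELM and put $\kappa=2h-1$, so that $\kappa(u)\ge\delta$ for some $\delta>0$ and all large $u$. Then $h=O(\kappa)$, and (iii) with $\varepsilon=\ln\ln u/\ln u$ gives
\begin{equation}\label{eq:slow}
\kappa(v)\sim\kappa(u)\quad\text{as }u\to\infty,\text{ uniformly for }u\le v\le u\ln u.
\end{equation}
The next estimate, of Karamata type, is quoted in \cite{Oli} from \cite{Onset}. We include a proof. For powers it is just the familiar $\sum_{j\ge x}j^{-2p}\sim x^{1-2p}/(2p-1)$.

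\begin{lemma}\label{lem:tail}
If $f$ is ELM, then $S_2(x,\infty)\sim x/(\kappa(x)f(x)^2)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
The function $g(u)=u/f(u)^2$ satisfies $-g'=\kappa/f^2=\kappa g/u$. Let $b=x\ln x$. By \eqref{eq:slow} and $e^{-s}\le1/s$, for large $x$,
\[
g(b)=g(x)\exp\left(-\int_x^b\frac{\kappa(u)}u\,du\right)\le\frac{2g(x)}{\kappa(x)\ln\ln x}=o\left(\frac{g(x)}{\kappa(x)}\right).
\]
Integrating $f^{-2}=-g'/\kappa$ and using \eqref{eq:slow} again, we get
\[
\int_x^b\frac{du}{f(u)^2}\sim\frac{g(x)-g(b)}{\kappa(x)}\sim\frac{g(x)}{\kappa(x)},
\qquad
\int_b^\infty\frac{du}{f(u)^2}\le\frac{g(b)}\delta=o\left(\frac{g(x)}{\kappa(x)}\right).
\]
By monotonicity, $S_2(x,\infty)$ differs from $\int_x^\infty f^{-2}$ by at most $f(x)^{-2}=g(x)/x$. This is $o(g(x)/\kappa(x))$ by (ii).
\end{proof}

\section{The scaling result for leadership}\label{sec:scaling}

For an ELM function and large $t$, the relevant scale is
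\[
q_0(t)=\sqrt{\frac t{4h(t)-2}}=\sqrt{\frac t{2\kappa(t)}}.
\]

\begin{theorem}\label{thm:scaling}
Let $f$ be ELM and let $\lambda_t\to\lambda\in\R$. Start the process from
\[
(x,y)=\bigl(t/2+\lambda_tq_0(t),\ t/2-\lambda_tq_0(t)\bigr)\in\N^2.
\]
Then $\Prob(\elead_1)\to\Phi(\sqrt2\,\lambda)$ and $\Prob(\lead_1)\to\Gamma(\sqrt2\,\lambda)$ as $t\to\infty$.
\end{theorem}

Theorem \ref{thm:scalingp} is the case $h=p$. The formulation in \cite{Oli}, with offsets $\pm\lambda q(t)$ and $q\sim q_0$, corresponds to $\lambda_t=\lambda q(t)/q_0(t)$.

\begin{proof}
Assume for now that $x\ge y$.

\medskip\noindent
\emph{The eventual leader.} By Lemma \ref{lem:tail}, $\sum_j\E X(i,j)^2<\infty$, so $X(i,j)\to0$ almost surely. Thus if $D_\infty>0$, there is an $m_0\ge x$ such that
\[
\tau_2(m)-\tau_1(m+1)=D_m-X(1,m)>0\qquad\text{for all }m\ge m_0.
\]
Bin 1 is then strictly ahead whenever bin 2 has at least $m_0$ balls, and hence whenever there are at least $2m_0$ balls in all. So $\elead_1$ occurs. In the same way, $D_\infty<0$ implies $\elead_2$. As $\Prob(D_\infty=0)=0$,
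\begin{equation}\label{eq:elead}
\Prob(\elead_1)=1-\Prob(\elead_2)=\Prob(D_\infty>0).
\end{equation}

\noindent
\emph{Reflection.} The difference $I_1-I_2$ moves by $\pm1$. So $\lead_1$ fails exactly when there is a tie at some time $n\ge0$, and $\elead_2$ requires such a tie. From a tied state, $\elead_2$ has probability $1/2$, by symmetry and \eqref{eq:elead}. The Markov property at the first tie gives $\Prob(\elead_2)=\frac12(1-\Prob(\lead_1))$, that is,
\begin{equation}\label{eq:lead}
\Prob(\lead_1)=2\,\Prob(D_\infty>0)-1.
\end{equation}

\noindent
\emph{The limit.} Both $x$ and $y$ are $t/2+O(\sqrt t)$. Hence $\ln(f(x)/f(y))=\int_y^xh(u)\,du/u\to0$ by (ii), and $\kappa(x)\sim\kappa(t)$ by \eqref{eq:slow}. By monotonicity of $f$ and Lemma \ref{lem:tail},
\[
S_1(y,x)=(2\lambda+o(1))\frac{q_0(t)}{f(y)},\qquad
\sigma=\sqrt{2S_2(x,\infty)}\sim\sqrt2\,\frac{q_0(t)}{f(y)}.
\]
Since $q_0(t)\to\infty$ by (ii), Corollary \ref{cor:race} applies with $M=\infty$ and $\mu=\sqrt2\,\lambda$. Both limits now follow from \eqref{eq:elead} and \eqref{eq:lead}.

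\medskip
If $x<y$ for infinitely many $t$, then $\lambda\le0$. Along those $t$ we have $\Prob(\lead_1)=0=\Gamma(\sqrt2\,\lambda)$, and exchanging the bins gives $\Prob(\elead_1)\to1-\Phi(-\sqrt2\,\lambda)=\Phi(\sqrt2\,\lambda)$.
\end{proof}

\section{The almost balanced regime}\label{sec:almost}

Let $f$ be AB. Then $f$ is bounded away from zero and eventually increasing, and $f(u)=O(\sqrt u)$. Fix $\alpha\in(0,1/2)$ and define
\begin{equation}\label{eq:F}
e_t=\int_{\alpha t}^{(1-\alpha)t}\frac{ds}{f(s)},\qquad
F_t(u)=e_t\left(2\int_{(1-\alpha)t}^u\frac{ds}{f(s)^2}\right)^{-1/2}.
\end{equation}
The growth bound gives $e_t\to\infty$ and $\int^\infty f^{-2}=\infty$. So $F_t$ is a decreasing bijection from $((1-\alpha)t,\infty)$ onto $(0,\infty)$. Let $G_t$ be its inverse.

\begin{theorem}\label{thm:almost}
Let $f$ be AB. For large $t$ the overtaking time $V_t$ is almost surely finite, and for every $\lambda>0$,
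\[
\lim_{t\to\infty}\Prob\bigl(V_t\ge2G_t(\lambda)-(t+1)\bigr)=\Gamma(\lambda).
\]
Equivalently, $U_t=F_t\bigl((V_t+t+1)/2\bigr)$ converges in distribution to $|N|$.
\end{theorem}

\subsection{Proof of the special case}

To deduce Theorem \ref{thm:almostp}, take $f(u)=u^p$, so that $e_t=c\,t^{1-p}$. With $K=(V_t+t+1)/2$, the definition of $U_t$ reads
\[
\frac{c^2t^{2-2p}}{2U_t^2}=\int_{(1-\alpha)t}^Ks^{-2p}\,ds=
\begin{cases}
\bigl(K^{1-2p}-((1-\alpha)t)^{1-2p}\bigr)/(1-2p)&\text{if }p<1/2,\\
\ln\bigl(K/((1-\alpha)t)\bigr)&\text{if }p=1/2.
\end{cases}
\]
Solving for $K$ gives the stated formulas.\qed

\subsection{Proof of Theorem \ref{thm:almost}}

Name the bins so that bin 1 starts ahead: $x=t-\lceil\alpha t\rceil$ and $y=\lceil\alpha t\rceil$. Take $t$ so large that $x>y\ge2$ and $f$ is increasing on $[y-1,\infty)$. As in \cite{Oli}, we work with the level at which the overtaking happens,
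\[
K=\min\{m>x:D_m<0\}.
\]
Bin 2 first gets strictly ahead at time $\tau_2(K)$, when the state becomes $(K-1,K)$. Counting balls gives
\begin{equation}\label{eq:VK}
V_t+t+1=2K.
\end{equation}
Note that $K\ge x+1>(1-\alpha)t$, so $K$, if finite, lies in the domain of $F_t$.

The variable $Z=X(2,y-1)$ has not been used so far. Adding it to $D_M$ gives the margin $D'_M=D_M+Z$ of the race started from $(x,y-1)$. The law of $K$ is trapped between the outcomes of these two races.

\begin{lemma}\label{lem:reflect}
For $x<M<\infty$,
\[
2\,\Prob(D'_M<0)\ \le\ \Prob(K\le M)\ \le\ 2\,\Prob(D_M<0).
\]
\end{lemma}

\begin{proof}
Both $D_M<0$ and $D_M'<0$ imply $K\le M$. So it suffices to show that, for $x<k\le M$,
\[
\Prob(D'_M<0\mid K=k)\ \le\ \tfrac12\ \le\ \Prob(D_M<0\mid K=k).
\]
Given $K=k$, the variables $D_k$, $Z$ and $R=D_M-D_k$ are independent, $R$ is symmetric, and $D_k<0$. The right-hand inequality follows at once.

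Next, $K=k$ means that $K\ge k$ and that $X(1,k-1)$ exceeds the threshold $D_{k-1}+X(2,k-1)$, which is then nonnegative. Neither the event $K\ge k$ nor the threshold involves $X(1,k-1)$. By lack of memory, given $K=k$ the excess $-D_k$ is exponential of rate $f(k-1)$. So is $Z^*=Zf(y-1)/f(k-1)$, and $Z^*\le Z$. Therefore
\[
D'_M\ \ge\ (Z^*+D_k)+R,
\]
and the right side is conditionally symmetric. This proves the left-hand inequality.
\end{proof}

First keep $t$ fixed and let $M\to\infty$. Then $\sigma^2=2S_2(x,M)\to\infty$, and Corollary \ref{cor:race} applies with $\mu=0$ to both races. Both bounds in Lemma \ref{lem:reflect} tend to $1$, so $K$ and $V_t$ are almost surely finite.

Now fix $\lambda>0$, set $M=\lceil G_t(\lambda)\rceil-1$, and let $t\to\infty$. By the definition of $G_t$,
\[
2\int_{(1-\alpha)t}^{G_t(\lambda)}\frac{ds}{f(s)^2}=\frac{e_t^2}{\lambda^2}\to\infty.
\]
As $1/f$ is bounded, this forces $M>x$ for large $t$. For a bounded monotone function, replacing an integral by a sum and moving its endpoints by at most $1$ costs $O(1)$. Hence
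\[
\sigma^2=e_t^2/\lambda^2+O(1),\qquad S_1(y,x)=e_t+O(1),\qquad S_1(y-1,x)=e_t+O(1).
\]
So Corollary \ref{cor:race} applies with $\mu=\lambda$ to both races, and both bounds in Lemma \ref{lem:reflect} tend to $2-2\Phi(\lambda)$. By \eqref{eq:VK},
\[
\Prob(U_t\le\lambda)=\Prob\bigl(V_t\ge2G_t(\lambda)-(t+1)\bigr)=\Prob(K>M)\to2\Phi(\lambda)-1=\Gamma(\lambda).
\]
This proves the theorem.\qed

\section{Extensions and open problems}\label{sec:last}

The argument yields somewhat more than the limit laws. Equations \eqref{eq:exact}, \eqref{eq:elead} and \eqref{eq:lead} use nothing about $f$ except $\sum_jf(j)^{-2}<\infty$. Under that hypothesis alone, for every initial state with $x\ge y$, they give the exact formulas
\[
\Prob(\elead_1)=\E\,\Phi\bigl(A/\sqrt W\bigr),\qquad
\Prob(\lead_1)=\E\,\Gamma\bigl(A/\sqrt W\bigr),
\]
where $W$ is defined with $M=\infty$. Likewise, Section \ref{sec:almost} never uses condition (iii). Theorem \ref{thm:almost} holds, with the same proof, for every positive, continuous, eventually nondecreasing $f$ with $f(u)=o(u)$ and $\int^\infty f^{-2}=\infty$.

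Like the two theorems proved in \cite{Oli}, our argument concerns two bins. The last section of that paper turns to more bins. It records a conjecture of Spencer, since proved by B\"aumler and Iyer \cite{BI}, and states without proof a many-bin analogue of Theorem \ref{thm:scaling}, which we do not treat. There the limit for $\lead_1$ is itself given as the probability that a multidimensional Brownian Motion stays in a cone, and a single reflection no longer determines it. It would be interesting to know whether the second formula above has a useful counterpart for three or more bins.

\end{document}
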